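# Barrier Crossing with Dry Friction: The Arrhenius Exponent and the Failure of a Single Effective Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

A particle that feels Coulomb and viscous friction and is shaken by white noise of strength $K$ can be assigned a temperature in several ways. Earlier experiments and simulations suggested that these temperatures disagree. We prove that they do, and we find by how much. For any smooth one-dimensional well, the mean escape time is $\exp[(S+o(1))/K]$ as $K\to0$, where $S$ is the least action of a chain of swings across the well. For a shallow barrier, $S$ is fixed by the width and not by the height, and it remains positive as the height tends to zero. For a harmonic well with pure dry friction, the action of each swing is found in closed form. The activation temperature is thus linear in $K$ and depends on the well, while the ratio of diffusivity to mobility is quadratic in $K$. In contrast, the temperatures measured on a flat support stay close together. The Einstein temperature lies between $1$ and $5/4$ times the kinetic temperature, and both bounds are attained.

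## 1 Introduction

This paper concerns the escape of a randomly shaken object from a potential well when its contact with the support has a threshold friction. Goohpattader and Chaudhury [1] studied this problem with a steel ball on an undulated rubber sheet. They found that the logarithm of the crossing rate is linear in $1/K$. The temperature read from this plot was about 60% higher than the one obtained from diffusivity and mobility. In their simulations the first temperature grew as $K$ and the second roughly as $K^{1.5}$. They suggested that non-linear friction might not admit a unique effective temperature.

These observations leave several questions open. It is not clear why an Arrhenius plot in $1/K$ should be straight when the Einstein temperature is not proportional to $K$. Nor is it clear what determines its slope, or whether the discrepancy is only a numerical factor.

The usual theory of weak noise [2] does not settle these questions. With dry friction, every point at which the slope is below the threshold is a stable rest point. The exit theorems of ref. [2] assume finitely many classes of such states, whereas here there is a continuum of them. One must exclude the possibility that the particle climbs out by very many small steps, each of which is much more probable than one long slip.

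We resolve this difficulty and obtain the exact Arrhenius exponent for an arbitrary smooth well. We then compare the activation temperature with three temperatures defined on a flat support. All results are analytical. The longer proofs are given in the appendices.

## 2 Non-linear Friction and Four Temperatures

We use the Langevin model of ref. [1], with forces taken per unit mass:

$$dX=V\,dt,\qquad dV=-[U'(X)+f(V)]\,dt+\sqrt K\,dB,\qquad f(v)=\beta v+\Delta\,\mathrm{sgn}\,v. \tag{1}$$

Here $B$ is a standard Brownian motion, $\Delta>0$ is the dry friction and $\beta=1/\tau_L\ge0$ is the viscous rate. The factor $7/5$ for a rolling sphere is absorbed by rescaling the coefficients.

The potential $U$ includes any tilt. It is $C^2$, with bounded first and second derivatives. A *well* is an interval $(a,b)$ containing $0$ such that

$$U(0)=0,\qquad xU'(x)>0\quad\text{for }x\in(a,b),\ x\neq0 .$$

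The ends may be smooth summits, and the slope may exceed $\Delta$. We write $h=\min\{U(a),U(b)\}$ and $L=\min\{|a|,b\}$. The particle starts from rest at $0$, and $\theta$ is the time at which it first leaves $(a,b)$. If $K\ln\langle\theta\rangle\to S$ as $K\to0$, the activation temperature of a particle of mass $m$ is

$$T_{act}=mKh/S. \tag{2}$$

The other temperatures refer to the steady state on a flat support with a small bias $\bar\gamma$, that is, $U=-\bar\gamma x$. Let $V_d$ be the drift velocity, $\mu=\lim_{\bar\gamma\to0}V_d/\bar\gamma$ the mobility and $D$ the diffusivity at zero bias. Let $P_\pm$ be the probabilities of a positive and a negative displacement in time $t$. Then

$$T_{kin}=m\langle V^2\rangle,\qquad T_E=\frac{mD}{\mu},\qquad T_{fl}=\int_0^\infty\frac{P_-}{P_+}\,dW_t, \tag{3}$$

where $\langle V^2\rangle$ is taken at zero bias and $W_t=m\bar\gamma V_dt$ is the mean work. The last definition is that of ref. [1]. For linear friction ($\Delta=0$), Kramers' law [3] gives $T_{act}=T_E=T_{kin}=mK\tau_L/2$.

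## 3 Summary of Earlier Studies

Random motion with dry friction was introduced by Caughey and Dienes [4] and revived by de Gennes [5] and Hayakawa [6]. On a flat support the velocity is a one-dimensional diffusion. Its propagator [7], weak-noise paths [8] and first-passage times [9] are known, as are the moments of the displacement [10]. Lindner [11] expressed $D$ by quadratures for general friction laws. Lower bounds on $D$ follow from information inequalities [12, 13].

Kearney, Majumdar and Martin [14] showed that the area under a drifted Brownian motion, up to its first zero, has a tail $\exp[-(8\,\mathrm{area}/3)^{1/2}]$ in reduced units. This is the law of a single slip on a flat support, and their constant reappears below.

Less is known in a potential, where non-linear friction breaks detailed balance [15]. Semeraro *et al.* [16] simulated escape from a parabolic well with Coulomb friction. Mian and Nguyen [17] recently studied ergodicity for polynomial and singular damping. For overdamped active particles, Woillez *et al.* [18] showed that escape depends on the whole shape of the barrier. We know of no earlier derivation of the escape exponent for eq. (1).

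## 4 Method

### 4.1 Drift, Diffusivity and a Local Temperature

In this subsection, and in sects. 5.1 and 5.2, $f$ may be any odd function such that, for $v>0$, $f$ is positive and non-decreasing and $f(v)/v$ is non-increasing. This class contains eq. (1) and the power laws $|v|^n\,\mathrm{sgn}\,v$ with $0\le n\le1$.

The unbiased velocity density is $p(v)\propto\exp[-(2/K)\int_0^vf]$. Define

$$\Theta(v)=\frac1{p(v)}\int_v^\infty w\,p(w)\,dw,\qquad \kappa=\frac{2\Theta}{K},\qquad Y=X+\int_0^V\kappa(w)\,dw. \tag{4}$$

The even function $\Theta$ is the Stein kernel of $p$ [19], and $Y$ is the usual corrected coordinate of homogenization theory. Since $(K/2)\kappa'-f\kappa=-v$, Itô's formula gives

$$dY=\kappa(V)\,[\bar\gamma\,dt+\sqrt K\,dB]. \tag{5}$$

Thus $Y$ moves like an overdamped particle whose instantaneous temperature is $m\Theta(V)$.

We need a bound on the slope of $\Theta$. For $v>0$ we have $p(v)=(2/K)\int_v^\infty fp$, so that

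$$\Theta'(v)=\frac{\int_v^\infty[wf(v)-vf(w)]\,p(w)\,dw}{\int_v^\infty f(w)\,p(w)\,dw}.$$

The numerator is non-negative because $f(w)/w\le f(v)/v$. Replacing $f(w)$ by the smaller number $f(v)$ in both integrals gives $\Theta'(v)\le\langle V-v\mid V>v\rangle$. Since $p$ is log-concave, $p(v+s)/p(s)$ is non-increasing in $s>0$. This conditional mean is therefore largest at $v=0$, and

$$0\le\Theta'(v)\le\langle|V|\rangle\qquad(v>0). \tag{6}$$

Equation (5) gives $\mu=\langle\kappa\rangle$ and $D=K\langle\kappa^2\rangle/2$, which is the quadrature of ref. [11]. Integration by parts gives $\langle\Theta\rangle=\langle V^2\rangle$. Hence

$$T_{kin}=m\langle\Theta\rangle,\qquad T_E=m\,\frac{\langle\Theta^2\rangle}{\langle\Theta\rangle}. \tag{7}$$

### 4.2 Runs, Swings and Their Action

We return to eq. (1). A *run* is a monotone path $z(t)$ in $[a,b]$, of finite duration, with square-integrable acceleration. If $s=\pm1$ is its direction, the force needed to drive it and its action are

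$$u=\ddot z+\beta\dot z+U'(z)+s\Delta,\qquad A=\tfrac12\int u^2\,dt. \tag{8}$$

A *swing* is a run that begins and ends at rest. Let $A(y,x)$ be the infimum of the action over swings from $y$ to $x$. Set $\Phi(0)=0$ and

$$\Phi(x)=\inf\sum_{i=1}^nA(x_{i-1},x_i). \tag{9}$$

The infimum is over all $n$ and all chains in $[a,b]$ with $x_0=0$, $x_n=x$ and $x_{i-1}x_i\le0$. Each swing therefore passes the bottom of the well. The following properties are proved in Appendix A.

**Lemma.**
(i) If a run starts from rest at $y$ and reaches $x$, at any speed, with action $A$, then $\Phi(x)\le\Phi(y)+A$. Also, $\Phi$ is non-decreasing on $[0,b]$ and non-increasing on $[a,0]$.
(ii) $\Phi$ is continuous, positive for $x\ne0$, and Lipschitz outside any neighbourhood of $0$.

## 5 Results and Discussion

### 5.1 The Einstein and Kinetic Temperatures

**Result 1.** *For every friction law of sect. 4.1 and every $K$,*

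$$T_{kin}\le T_E\le\tfrac54\,T_{kin}. \tag{10}$$

*The first inequality is an equality only for linear friction, and the second only for pure Coulomb friction.*

By eq. (7), $T_E/T_{kin}=1+\mathrm{Var}\,\Theta/\langle\Theta\rangle^2$. The lower bound, which is of the kind found in refs. [12, 13], follows at once. Equality means that $\Theta$ is constant, and hence that $f$ is linear.

For the upper bound put $m_1=\langle|V|\rangle$ and $m_2=\langle V^2\rangle$. By eq. (6), $\Theta$ is an $m_1$-Lipschitz function of $|V|$. Therefore

$$\mathrm{Var}\,\Theta\le m_1^2\,\mathrm{Var}|V|=m_1^2(m_2-m_1^2)\le m_2^2/4 .$$

Equality requires $\Theta'=m_1$ for $v>0$, which by the derivation of eq. (6) forces $f$ to be constant there. In that case

$$\kappa(v)=\frac{|v|}{\Delta}+\frac{K}{2\Delta^2},\qquad m_2=2m_1^2=\frac{K^2}{2\Delta^2}, \tag{11}$$

and equality does hold. This proves Result 1.

For eq. (1) with $\beta>0$, put $v=Kw$. The density becomes proportional to $\exp(-2\Delta|w|-\beta Kw^2)$. The Gaussian factor lowers the second moment, and it disappears as $K\to0$. By eq. (10) and dominated convergence in eqs. (4) and (7),

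$$T_E\le\frac{5mK^2}{8\Delta^2}\ \text{ for all }K,\qquad T_E\sim\frac{5mK^2}{8\Delta^2}\ \text{ as }K\to0. \tag{12}$$

### 5.2 Negative Fluctuations at Weak Bias

**Result 2.** *Let $Q$ be the upper tail of the standard normal law. For every friction law of sect. 4.1 and every $K$,*

$$\lim_{\bar\gamma\to0^+}\frac{T_{fl}}{T_E}=c_0=4\int_0^\infty\frac{z\,Q(z)}{1-Q(z)}\,dz,\qquad \frac32-\frac1\pi<c_0<2-\frac2\pi. \tag{13}$$

To prove this, let $V$ and $V^0$ be stationary velocities with and without bias, driven by the same noise. The biased density is $p$ tilted by $e^{2\bar\gamma v/K}$, so we may start with $V>V^0$. Since $f$ is non-decreasing, $V\ge V^0$ at all later times.

This ordering has two consequences. First, $P_+\ge1/2$, because the unbiased displacement is symmetric. Second, $\langle|V-V^0|\rangle=V_d\to0$ at every time. The third moments are bounded, so $\langle(V-V^0)^2\rangle\to0$ uniformly in time.

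Now put $t=s/\bar\gamma^2$. Equation (5) gives

$$\bar\gamma(X_t-X_0)=\frac st\int_0^t\kappa(V)\,dt'+\sqrt{\frac{Ks}{t}}\int_0^t\kappa(V)\,dB+O(\bar\gamma),$$

where the error is bounded in the fourth mean. As $\kappa$ is Lipschitz, $V$ may be replaced by $V^0$ in the limit. The ergodic theorem and the martingale central limit theorem then give a Gaussian limit with mean $\mu s$ and variance $2Ds$. Hence $P_-\to Q(z)$, with $z^2=\mu^2s/2D$.

The first term on the right is at least $\kappa(0)s$. For $s\ge1$, the remaining terms have a fourth moment of at most $Cs^2$, by the Burkholder inequality. So $P_-/P_+\le\min(1,C/s^2)$, and we may pass to the limit in $T_{fl}=m(V_d/\bar\gamma)\int(P_-/P_+)\,ds$. This gives $c_0$.

The bounds on $c_0$ follow from $Q+Q^2<Q/(1-Q)<Q+2Q^2$, together with $4\int_0^\infty zQ\,dz=1$ and $4\int_0^\infty zQ^2dz=\frac12-\frac1\pi$. This proves Result 2.

The constant $c_0$ lies between $1.18$ and $1.37$, somewhat above the 10% excess quoted in ref. [1] for Gaussian displacements. It does not depend on the friction law. The near agreement of $T_{fl}$ and $T_E$ at weak bias is thus a general property, and does not signal equilibrium.

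### 5.3 The Arrhenius Law with Dry Friction

Our main result is the following.

**Result 3.** *For eq. (1), with any $\Delta>0$, any $\beta\ge0$ and any well,*

$$\lim_{K\to0}K\ln\langle\theta\rangle=S=\min\{\Phi(a),\Phi(b)\}\in(0,\infty). \tag{14}$$

*Consequently $T_{act}$ is proportional to $K$, and*

$$\frac{T_{act}}{T_E}\ge\frac{8\Delta^2h}{5SK}, \tag{15}$$

*with asymptotic equality as $K\to0$.*

Equation (14) is proved in Appendices B and C. Equation (15) then follows from eqs. (2) and (12).

The mechanism is visible in eq. (11). The local temperature $m\Theta(v)$ is of order $K^2$ at typical speeds, but of order $K$ at speeds of order one. Diffusion samples the typical speeds. Slow climbing takes place at the low temperature, and loses to the downhill creep induced by the noise. The particle therefore escapes through fast slips, whose cost is of order $1/K$. Appendix C makes this picture rigorous.

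### 5.4 The Exponent of Particular Wells

**A general lower bound.** Equation (8) implies $u^2\ge4\beta\dot z(\ddot z+U'+s\Delta)$. Integrating along a chain of swings gives

$$S\ge2\beta(h+\Delta L). \tag{16}$$

For $\beta>0$, it follows that $T_{act}$ is always strictly below the viscous value $mK\tau_L/2$.

**Wells of bounded slope.** Let $k(t)=\int_0^te^{-\beta t'}dt'$, and define

$$\Sigma(r,L)=\min_{T>0}\frac{\big(L+r\int_0^Tk\,dt\big)^2}{2\int_0^Tk^2\,dt}. \tag{17}$$

If $|U'|\le F$ in the well, then

$$\Sigma(\Delta-F,L)\le S\le\Sigma(\Delta+F,L), \tag{18}$$

where the lower bound requires $F<\Delta$.

For the lower bound, note that a run from rest covers the distance $\int_0^Tk(T-t)(su-\Delta-sU')\,dt$. The last swing of an escaping chain covers at least $L$. The Cauchy–Schwarz inequality then gives the bound.

For the upper bound, put $r=\Delta+F$ and let $T$ attain the minimum in eq. (17). Against a constant resistance $r$, a force proportional to $k(T-t)$ covers the distance $L$ with action $\Sigma(r,L)$. Stationarity in $T$ shows that this force is $u=2rk(T-t)/k(T)$. The resulting velocity obeys

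$$e^{\beta t}v(t)=\int_0^te^{\beta t'}(u-r)\,dt'.$$

This vanishes at $t=0$ and $t=T$, and it is non-negative in between because $u$ decreases. Apply the same force towards the nearer end of the actual well. The resistance is at most $r$, so the velocity is at least as large. We obtain a run that reaches that end, and part (i) of the Lemma gives the bound.

**Shallow wells.** As $F\to0$, eq. (18) gives $S\to\Sigma(\Delta,L)$. For pure dry friction, this limit is

$$S\to\sqrt{8/3}\;\Delta^{3/2}L^{1/2}, \tag{19}$$

which is the single-slip exponent of ref. [14]. The barrier height has dropped out, and $T_{act}/K$ tends to zero with $h$. Here the limit $K\to0$ is taken first.

**Wide ramps.** Let $\beta>0$. Take a symmetric well with $|U'|\le F$, and with $|U'|=F$ except within a fixed distance of $0$ and $\pm L$. The choice $T=\beta L/r$ in eq. (17) gives $\Sigma(r,L)\le2\beta rL\,(1+o(1))$. This matches eq. (16), so

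$$\frac{T_{act}}{mK}\to\frac{\tau_L}{2}\,\frac{F}{F+\Delta}\qquad(L\to\infty). \tag{20}$$

For one fixed friction law, the values of $T_{act}/mK$ over all wells are therefore dense in $(0,\tau_L/2)$.

**The harmonic well.** Let $\beta=0$ and $U=\omega^2x^2/2$ on $[-L,L]$, and use units in which $\omega=\Delta=1$. Then $S$ is given exactly by eq. (9), with each term replaced by $A_h(|x_{i-1}|,|x_i|)$, where

$$A_h(y,x)=\begin{cases}(2+x-y)_+^2/\pi,&y\ge1,\\[4pt](1-y)^2\,\dfrac{T-\sin T\cos T}{\sin^2T},\quad\dfrac{T}{\sin T}=\dfrac{1+x}{1-y},&y<1,\end{cases} \tag{21}$$

and $0<T<\pi$.

To see this, consider a swing from $-y$ to $x$. The variable $q=z+1$ obeys $\ddot q+q=u$. For a duration $T\le\pi$, the Cauchy–Schwarz inequality gives

$$A\ge\frac{[1+x-(1-y)\cos T]_+^2}{T-\sin T\cos T}. \tag{22}$$

For a longer swing, we use $q(T)+q(T-\pi)=\int_{T-\pi}^T\sin(T-t)\,u\,dt$ and $q(T-\pi)\ge1-y$. This gives the same bound as $T=\pi$. The minimum of the right side of eq. (22) over $0<T\le\pi$ is eq. (21).

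Conversely, for $y\ge1$ take $u=\alpha\sin t$ on $[0,\pi]$, with $\alpha=2(2+x-y)_+/\pi$. Then $\dot q=(y-1+\alpha t/2)\sin t\ge0$. For $y<1$ take $u=2(1-y)\sin(T-t)/\sin T$. Then $\dot q=(1-y)\,t\sin(T-t)/\sin T\ge0$. Both runs reach $x$ with action at most $A_h$, and part (i) of the Lemma completes the argument.

For $L\ge2$, these formulae give

$$-16\le\pi S-8L\le4. \tag{23}$$

Indeed, $\pi A_h\ge x^2\ge8x-16$ for $y<1$, and $\pi A_h\ge8(x-y)$ for $y\ge1$. Summing from the last amplitude below $1$ gives the lower bound. For the upper bound, take a first amplitude in $[2,4)$ and increase it by $2$ in each later swing.

In the original units, $S=(8/\pi)\Delta\omega L+O(\Delta^2/\omega)$. The exponent of a wide well is linear in $L$, although the barrier height is quadratic. A single swing would cost at least $\omega^3L^2/\pi$, so escape from a wide well requires repeated rocking.

## 6 Concluding Remarks

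The suggestion of ref. [1] holds in a strong form for the model of eq. (1). The three temperatures measured on a flat support agree within a factor of $1.71$ at weak bias, at every noise strength. The activation temperature exceeds them by a factor that diverges as $1/K$. It is also not a property of the contact and the noise alone, since it changes with the well.

Equations (12) and (14) show how an Arrhenius plot in $1/K$ can be asymptotically straight while $D/\mu$ is super-linear in $K$. Ref. [1] proposed that the crossing is governed by the viscous time $\tau_L$. Equation (20) shows that this value is approached for wide and steep barriers. Equation (19) shows that the Arrhenius form survives with no viscous friction at all.

We have assumed white noise and a constant threshold, and we have not determined the prefactor of the escape time. No fit to the measurements of ref. [1] is claimed. In particular, the nearly linear growth of $D/\mu$ measured there differs from the weak-noise behaviour of eq. (1). A direct test of eq. (19) would be to vary the height and the spacing of shallow barriers independently.

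## Appendix A. Proof of the Lemma

Throughout the appendices, $C$ and $c$ are positive constants independent of $K$.

**Preliminary bounds.** The trial swing $z=x(3\sigma^2-2\sigma^3)$, with $\sigma=t/|x|^{1/2}$, shows that $\Phi(x)\le C|x|^{1/2}$. Put $A_*=\sup\Phi+\max U+2$, with the extrema taken over $[a,b]$.

Consider a run of length $\ell$, with initial speed at most $1$ and action $A\le A_*$. Its energy $H=v^2/2+U$ obeys $\dot H=uv-\Delta|v|-\beta v^2$. Since $\int|uv|\,dt\le(2A\ell\max|v|)^{1/2}$, the speed is bounded by a constant $v_*$.

Set $\lambda=\min(1,\Delta/v_*)$. Then $\lambda uv\le u^2/2+\lambda\Delta|v|/2$, so

$$\lambda(H_{end}-H_{start})\le A-\lambda\Delta\ell/2. \tag{A.1}$$

Summing over a chain gives $\Phi\ge\lambda U$, which is positive for $x\neq0$. Also $|\dot v|\le|u|+C$. Integrating $v^2|\dot v|$ shows that any two speeds $w_1,w_2$ attained during the run satisfy

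$$|w_1^3-w_2^3|\le C\ell^{1/2}. \tag{A.2}$$

**Part (i).** Call $x\ne0$ *regular* if $\Phi(x)\le\Phi(x_1)$ for all $x_1$ beyond $x$ on the same side of the origin. Take $x>0$; the other side is the mirror image. Suppose that every point with $U>U(x)+\Delta x$ is regular. We claim that $\Phi(x)\le\Phi(y)+A$ for any run that starts from rest at $y<x$ and reaches $x$.

Follow backwards in time the undriven motion $\ddot z=-\Delta-\beta\dot z-U'(z)$ that comes to rest at $x$. It traces a curve $v=g(z)>0$ to the left of $x$. There are two cases.

*The curve extends to $y$, with $g(y)>0$.* The run starts below the curve and ends on or above it, so the two meet. Following first the run and then the curve gives a swing from $y$ to $x$ with action at most $A$. If $y\le0$, append this swing to a chain ending at $y$. If $y>0$, merge it with the last swing of such a chain. The claim follows.

*The curve falls to zero at some $x''\ge y$.* The energy balance gives $U(x'')\ge U(x)+\Delta(x-x'')$, so $x''<0$. It also gives $g(z)^2\le2\max|U'|\,(z-x'')$. A push with constant acceleration $\max|U'|$, starting from rest at some $y'\in[x'',z]$, therefore lands on the curve at $z$. Its action tends to zero as $z\downarrow x''$. For $z$ close to $x''$ we have $y'<0$ and $U(y')>U(x)+\Delta x$, so $y'$ is regular. Thus $\Phi(x)\le\Phi(y')+o(1)\le\Phi(y)+o(1)$, and the claim follows again.

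The last swing of any chain ending beyond $x$ passes through $x$. The claim therefore shows that $x$ is regular.

Hence an irregular point $x$ would produce another one, with a potential higher by at least $\Delta|x|$. Repeating this gives points with increasing potential, which stay away from the origin. Their potentials would grow without bound, which is impossible. All points are therefore regular, and the claim holds for every run that arrives moving away from the origin. For the remaining runs, part (i) follows from monotonicity.

**Part (ii).** Fix $r>0$, and let $r\le x<x+\epsilon\le b$. Take a chain ending at $x$ with total action at most $A_*$. Let $T$ be the time its last swing spends in $z>0$. Integrating eq. (8) over this time gives $\Delta T\le v_*+(2A_*T)^{1/2}$, so $T\le C$.

Replace this swing by $z+\epsilon\chi(z)$, where $\chi$ is smooth and non-decreasing, equals $0$ for $z\le0$, and equals $1$ for $z\ge r$. The new swing ends at $x+\epsilon$. Its force differs from $u$ by at most $C\epsilon(1+|u|)$, and only during the time $T$. Hence $0\le\Phi(x+\epsilon)-\Phi(x)\le C\epsilon$. Continuity at the origin follows from $\Phi\le C|x|^{1/2}$. ∎

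## Appendix B. Upper Bound on the Escape Time

We use two standard consequences of Schilder's theorem (ref. [20], Theorem 5.2.3 and Lemma 4.3.6). On $C[0,T]$, let $I(w)=\frac12\int\dot w^2dt$ for absolutely continuous $w$ with $w(0)=0$, and $I=\infty$ otherwise. For $\epsilon>0$, and for any bounded upper semicontinuous functional $\Xi$,

$$\liminf_{K\to0}K\ln P\big(\|\sqrt KB-w\|_\infty<\epsilon\big)\ge-I(w), \tag{B.1}$$

$$\limsup_{K\to0}K\ln\big\langle e^{\Xi(\sqrt KB)/K}\big\rangle\le\sup_w\,[\Xi(w)-I(w)]. \tag{B.2}$$

In this appendix and the next, $\kappa$ denotes the pure Coulomb function of eq. (11), even when $\beta>0$.

**Stability of paths.** Consider two solutions $(x,v)$ and $(\bar x,\bar v)$ of eq. (1), with $\sqrt KB$ replaced by continuous paths $w$ and $\bar w$. We allow $\mathrm{sgn}\,0$ to take any value in $[-1,1]$. Suppose that $\|w-\bar w\|_\infty\le\epsilon$, and put $d=(v-w)-(\bar v-\bar w)$.

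When $|d|>\epsilon$, the difference $v-\bar v$ has the sign of $d$, so friction reduces $|d|$. Thus $(|d|-\epsilon)_+$ grows at a rate of at most $C|x-\bar x|$. Also, $|x-\bar x|$ grows at a rate of at most $|d|+\epsilon$. Gronwall's inequality gives

$$\sup_{t\le T}|x-\bar x|\le C_T\,(\epsilon+\text{initial distance in phase space}). \tag{B.3}$$

The same argument gives pathwise uniqueness. Existence follows from Girsanov's theorem, so eq. (1) defines a strong Markov process. It spends zero time at $v=0$.

**Return to a critical point.** Fix $\rho>0$, and let $R\ge1$. Choose a smooth even cutoff $0\le\zeta\le1$ that equals $1$ for $|v|\le RK$, vanishes for $|v|\ge2RK$, and has $|\zeta'|\le2/RK$. Define

$$\Lambda(x,v)=U(x)+\frac{v^2}2+\int_0^v\zeta(w)\,[U'(x)\kappa(w)-w]\,dw .$$

Itô's formula applies because $\partial_v\Lambda$ is Lipschitz in $v$. The drift of $\Lambda$ is

$$-\zeta\kappa\,U'(U'+\beta v)+(1-\zeta)\big(K/2-\Delta|v|-\beta v^2\big)+\mathcal E, \tag{B.4}$$

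where

$$|\mathcal E|\le CR^2K^2|v|+CK\,\mathbf 1\{RK\le|v|\le2RK\},$$

and $C$ does not depend on $R$.

Let $Z=\{|U'(x)|<\rho,\ |v|\le2RK\}$. Take $R$ large and then $K$ small. Outside $Z$, with $x\in[a,b]$, there are three regions.

- For $|v|\le RK$, the first term is at most $-\rho^2K/4\Delta^2$, and $\mathcal E=O(K^3)$.
- For $RK\le|v|\le2RK$, the first two terms sum to at most $-cRK$, with $c$ independent of $R$. This dominates $\mathcal E$.
- For $|v|\ge2RK$, the term $-\Delta|v|$ dominates.

The drift is therefore at most $-cK$ outside $Z$. Since $-1\le\Lambda\le C(1+v^2)$, the mean time needed to reach $Z$ or to escape is at most $C(1+v^2)/K$. If $|v|$ exceeds a suitable constant, the particle escapes within unit time with probability at least $1/2$. So from *any* state it reaches $Z$ or escapes within time $K^{-2}$, with probability at least $1/2$.

**Escape.** Fix $\delta>0$. From each of the states $(a,0)$, $(0,0)$ and $(b,0)$ there is a driven path that ends strictly outside $[a,b]$, with action at most $S+\delta$. It consists of a nearly optimal chain, where one is needed, followed by a short swing past the end. Let $T$ bound the durations of these paths.

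For small $\rho$ and $K$, every point of $Z$ with $x\in[a,b]$ is as close as we wish to one of these three states. By eqs. (B.1) and (B.3), the particle escapes from there within time $T$ with probability at least $e^{-(S+2\delta)/K}$. The Markov property gives

$$\langle\theta\rangle\le2(K^{-2}+T)\,e^{(S+2\delta)/K}.$$

Hence $\limsup K\ln\langle\theta\rangle\le S$. ∎

## Appendix C. Lower Bound on the Escape Time

We split the motion into slow phases and slips. We then construct a weight whose mean cannot grow in either, apart from a small source near the origin.

**The weight.** Fix a small $\delta>0$. Choose $a'\in(a,0)$ and $b'\in(0,b)$ with $\Phi(a'),\Phi(b')\ge S-\delta$. Let $\theta'\le\theta$ be the exit time from $(a',b')$. Define

$$G_1=(1-\delta)\Phi+\delta\lambda U,\qquad G=\max(G_1,\delta).$$

At $a'$ and $b'$ we have $G\ge S_\delta=(1-\delta)(S-\delta)>\delta$. By the Lemma, $G$ has a finite Lipschitz constant $M$, and it equals $\delta$ on a closed interval $J$ around $0$. Outside $J$, the derivative $G'(y)$ has the sign of $y$, and $|G'|\ge\delta\lambda|U'|$ almost everywhere. Also $G\le A_*-1$.

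Let $\psi$ be a Lipschitz non-decreasing function with $\psi(0)=0$, equal to $-1$ to the left of $J$ and to $+1$ to its right. Put

$$\Psi(y)=e^{\delta/K}+\int_0^y\psi(s)\,e^{G(s)/K}\,ds .$$

Since $G$ is Lipschitz and monotone on each side of the origin,

$$cK\,e^{G/K}\le\Psi\le C\,e^{G/K}. \tag{C.1}$$

We use the coordinate $Y=X+V|V|/2\Delta+KV/2\Delta^2$. As in eq. (5),

$$dY=\kappa(V)\,[-(U'(X)+\beta V)\,dt+\sqrt K\,dB]. \tag{C.2}$$

By continuity, we can choose $\rho>0$ and $\eta\in(0,1]$ with the following property for all $x\in[a',b']$, all $|v|\le\eta$ and all small $K\ge0$. The point $Y$ lies in $(a,b)$, and if $Y\notin J$ then

$$\mathrm{sgn}(Y)\,[U'(x)+\beta v]\ge\rho,\qquad|U'(Y)|\ge\rho,\qquad M\kappa\le\rho. \tag{C.3}$$

Let $\xi\le\eta/4$ be a small speed, to be fixed below. A *slow phase* lasts until $|V|$ rises to $2\xi$. A *slip* then lasts until $|V|$ falls to $\xi$, and the next slow phase begins. The sequence starts with a slow phase and stops at $\theta'$.

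**Slow phases.** The function $\Psi'$ is Lipschitz, so Itô's formula applies. Outside $J$, the drift of $\Psi(Y)$ is

$$\kappa\,e^{G/K}\big[-\mathrm{sgn}(Y)(U'+\beta V)+\kappa|G'|/2\big]\le0,$$

by eq. (C.3). Inside $J$ it is at most $Ce^{\delta/K}$. For a slow phase, therefore,

$$\langle\Psi(Y_{end})\rangle\le\Psi(Y_{start})+Ce^{\delta/K}\langle\text{duration}\rangle. \tag{C.4}$$

**A deterministic inequality for slips.** Write $y=x+v|v|/2\Delta$. Consider a run in $[a',b']$ that starts at speed $2\xi$, never falls below speed $\xi$, and has action $A$. We claim that, for small enough $\xi$, there is an $\varepsilon>0$ such that

$$G(x_{end})\le G(y_{start})+A+\delta\quad\text{in all cases}, \tag{C.5}$$

$$G(y_{end})\le\max\{G(y_{start})-\varepsilon,\ \delta\}+A\quad\text{if the final speed is }\xi. \tag{C.6}$$

Both statements are trivial if $A>A_*$, so assume $A\le A_*$. Precede the run by a push from rest with unit acceleration. This push has length $2\xi^2$ and action $O(\xi)$. The Lemma and the uniform continuity of $\Phi$ then give $\Phi(x_{end})\le\Phi(x_{start})+A+o(1)$ as $\xi\to0$. Combining this with eq. (A.1),

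$$G_1(x_{end})\le G_1(x_{start})+A-\delta\lambda\Delta\ell/2+o(1), \tag{C.7}$$

uniformly over such runs. At any end where the speed is at most $2\xi$, we may replace $x$ by $y$ with a further error $o(1)$. This proves eq. (C.5) for small $\xi$.

If the speed reaches $\eta$, eq. (A.2) bounds $\ell$ from below independently of $\xi$. For small $\xi$, the negative term in eq. (C.7) then dominates the error, and eq. (C.6) follows. We now fix $\xi$.

If the speed stays below $\eta$, we use $\dot y=(|v|/\Delta)(u-U'-\beta v)$. While $y\notin J$, eq. (C.3) with $K=0$ gives, for almost every $t$,

$$\frac{dG(y)}{dt}\le\frac{u^2}2+\frac{G'^2v^2}{2\Delta^2}-\frac{\rho\,|G'||v|}{\Delta}\le\frac{u^2}2-\frac{\delta\lambda\rho^2}{2\Delta}|v| .$$

(At almost every time when $G'(y)$ does not exist, $\dot y=0$, and we may set $G'=M\,\mathrm{sgn}\,y$.)

Suppose that $y$ never visits $J$. The speed changes from $2\xi$ to $\xi$, so eq. (A.2) again bounds $\ell$ from below. Integration then gives eq. (C.6). If $y$ does visit $J$, integration from the last visit gives $G(y_{end})\le\delta+A$. The claim is proved.

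**Random slips.** A slip lasts at most $(b-a)/\xi$, and $\mathrm{sgn}\,V$ is constant during it. It therefore solves an equation with Lipschitz coefficients. The solution depends continuously on the starting point and on the noise path $w$.

For each $w$, take the supremum of

$$G(y_{end})-\max\{G(y_{start})-\varepsilon,\ \delta\}$$

over all starting points and final times that give a run of the kind in eq. (C.6). Let $\Xi(w)$ be the larger of this supremum and $-1$. The constraints are closed and the parameters range over a compact set, so $\Xi$ is bounded and upper semicontinuous. Equation (C.6) says that $\Xi\le I$.

We apply eq. (B.2), together with eq. (C.1) and $Y-y=O(K)$. For small $K$, uniformly in the starting point,

$$\big\langle\Psi(Y_{end});\ \text{the slip ends at speed }\xi\big\rangle\le\tfrac12\Psi(Y_{start})+e^{2\delta/K}. \tag{C.8}$$

The same argument applied to eq. (C.5) gives

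$$P(\text{the slip ends by exit})\le e^{(2\delta-S_\delta)/K}\,\Psi(Y_{start}). \tag{C.9}$$

**Summation.** Let $N$ be the number of slips begun before $\theta'$. For some fixed $t_0>0$ and small $K$, each slip has probability at least $1/2$ of either lasting a time $t_0$ or being the last. This is because the drift of $V$ is bounded for $|V|\le3\xi$. Hence $\langle N\rangle\le2+2\langle\theta'\rangle/t_0$, which is finite by Appendix B.

Define the following means of $\Psi(Y)$, each counted as zero when the event does not occur:

- $\alpha_j$, at the start of the $j$-th slow phase;
- $\sigma_j$, at the start of the $j$-th slip;
- $e_j$, at an exit during the $j$-th slow phase.

Then $\alpha_1=e^{\delta/K}$. Equations (C.4) and (C.8) give

$$\sigma_j+e_j\le\alpha_j+Ce^{\delta/K}\langle\text{duration of slow phase }j\rangle,\qquad\alpha_{j+1}\le\tfrac12\sigma_j+e^{2\delta/K}P(N\ge j).$$

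Summing over $j$,

$$\sum_j\big(\tfrac12\sigma_j+e_j\big)\le Ce^{2\delta/K}(1+\langle\theta'\rangle). \tag{C.10}$$

At an exit during a slow phase, $\Psi(Y)\ge e^{(S_\delta-2\delta)/K}$, provided $\xi$ was chosen with $2M\xi^2/\Delta<\delta$. Exits during slips are bounded by eq. (C.9). The particle exits with probability one, so

$$1\le e^{(2\delta-S_\delta)/K}\sum_j(\sigma_j+e_j)\le Ce^{(4\delta-S_\delta)/K}(1+\langle\theta\rangle).$$

Letting $K\to0$ and then $\delta\to0$, and using $S>0$, we obtain $\liminf K\ln\langle\theta\rangle\ge S$. Together with Appendix B, this proves eq. (14). ∎
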